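\documentclass[12pt]{amsart}
\usepackage[margin=1in,includeheadfoot]{geometry}
\usepackage{amsmath,amssymb,slashed,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\D{\slashed D}

\begin{document}

\title[Infinitely many bubbles]{Infinitely many bubbles for the super-Liouville equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the super-Liouville equation of Jost--Wang--Zhou has infinitely many conformally inequivalent entire solutions of finite energy, and that their energies are unbounded. Thus the analogue of the Chen--Li classification fails. We also show that the Dirichlet-chiral problem on a disc has infinitely many solutions for every constant boundary value, and we construct solutions on closed surfaces of higher genus.
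\end{abstract}
\maketitle

\section{Introduction}

Blow-up analysis describes a noncompact sequence of solutions of a conformally invariant equation in terms of bubbles, that is, entire solutions of finite energy. To make use of such a description, one needs to know what the bubbles are, and whether the energy bound assumed in the analysis holds for all solutions.

For the Liouville equation
\[
-\Delta_g u=2e^{2u}-K_g
\]
the bubbles are known. Chen--Li \cite{CL} proved that, up to translations and dilations, $u=\log\frac{\sqrt2}{1+|x|^2}$ is the only solution on $\R^2$ with $\int e^{2u}<\infty$. Together with the alternative of Brezis--Merle \cite{BM}, this fact underlies the quantization theorem of Li--Shafrir \cite{LS}.

Starting from the supersymmetric extension of Liouville field theory, Jost--Wang--Zhou \cite{JWZ} coupled $u$ to a spinor $\psi$ and obtained the super-Liouville equation
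\begin{equation}\label{eq:SL}
\begin{cases}
-\Delta_g u=2e^{2u}-e^u|\psi|^2-K_g,\\
-\D_g\psi=e^u\psi,
\end{cases}\quad\text{in } M.
\end{equation}
Here $(M,g)$ is a surface with a spin structure, $\psi$ is a section of the complex spinor bundle $\Sigma M$, and $\D_g$ is the Dirac operator. The system is conformally invariant, and so are both terms of the energy
\[
E(u,\psi;M)=\int_M\big(e^{2u}+|\psi|^4\big).
\]
Sequences of bounded energy were analysed in \cite{JWZ,JWZZ1} in the interior and in \cite{JWZZ2} at a Neumann boundary. Recently Liu--Zhu \cite{LZ} considered, on a smooth bounded domain $\Omega\subset\R^2$ with unit tangent field $\tau$ along $\partial\Omega$, the Dirichlet-chiral condition
\begin{equation}\label{eq:BC}
u=u_0,\qquad \mathbf B\psi:=\tfrac12(\psi-i\tau\cdot\psi)=0\qquad\text{on }\partial\Omega .
\end{equation}
They proved that solutions of bounded energy do not blow up.

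Much less is known about the solutions themselves. It is proved in \cite{JWZ} that every bubble extends to a solution on $S^2$ and satisfies
\begin{equation}\label{eq:mass}
\int_{\R^2}\big(2e^{2u}-e^u|\psi|^2\big)\,dx=4\pi .
\end{equation}
Two bubbles are exhibited there: the Liouville bubble with $\psi=0$, and the Killing spinor solution
\begin{equation}\label{eq:Killing}
u=\log\frac2{1+|x|^2},\qquad \psi=\sqrt2\,\frac{\xi+x\cdot\xi}{1+|x|^2},\qquad \xi\in\mathbb C^2,\ |\xi|=1.
\end{equation}
To our knowledge no other bubble has been found (see the account in \cite{HZ}), and no solution of \eqref{eq:SL} is known on a closed surface of genus at least two. The existence theorems of Jevnikar--Malchiodi--Wu \cite{JMW1,JMW2} and the existence and classification theorems of Han--Zhou \cite{HZ} concern systems in which $e^u|\psi|^2$ has the opposite sign. On the sphere that sign gives a bound for $\int e^{2u}$ by integration, whereas \eqref{eq:mass} gives none.

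Our main result shows that the two known bubbles belong to an infinite list.

\begin{thm}\label{thm:entire}
For every integer $N\ge1$ there is a smooth solution $(u_N,\psi_N)$ of \eqref{eq:SL} on $\R^2$ with finite energy such that
\begin{itemize}
\item[(1)] $u_N$ and $|\psi_N|$ are radial, and $\psi_N$ has no zeros;
\item[(2)] the function $r\mapsto re^{u_N(r)}$ has exactly $N$ local maxima;
\item[(3)] $\int_{\R^2}e^{2u_N}dx\ge2N$.
\end{itemize}
The metrics $e^{2u_N}|dx|^2$ on $S^2$ are pairwise non-isometric. In particular, no two of these solutions are conformally equivalent.
\end{thm}

By \eqref{eq:mass} and the Cauchy--Schwarz inequality, $\int|\psi_N|^4\to\infty$ as well. Hence a single bubble, whose blow-up value is always $4\pi$, can carry an arbitrarily large amount of each energy.

The same construction applies to the boundary problem.

\begin{thm}\label{thm:disc}
Let $\Omega=B$ be the unit disc and let $u_0$ be any constant. For every $n\ge1$, problem \eqref{eq:SL}--\eqref{eq:BC} has a solution $(u_n,\psi_n)$, smooth on $\overline B$, such that $\psi_n$ has no zeros and $\int_Be^{2u_n}dx\ge2n$. In particular, there are infinitely many solutions, and $\max_{\overline B}u_n\to\infty$.
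\end{thm}

So the full solution space is not compact, and the energy bound in \cite{LZ} cannot be omitted. For comparison, the Liouville equation has at most two solutions with the same data, and none if $e^{2u_0}>\frac12$. By conformal invariance, Theorem \ref{thm:disc} also holds on a smooth bounded simply connected domain $\Omega$ with $u_0=c+\log|\varphi'|$, where $c\in\R$ and $\varphi:\Omega\to B$ is a Riemann map.

On a closed surface of positive genus there is no solution with $\psi=0$, by the Gauss--Bonnet formula. A different argument gives solutions in higher genus.

\begin{thm}\label{thm:genus}
\begin{itemize}
\item[(1)] Let $M$ be any closed Riemann surface of genus at least two, with any spin structure. For every $m$ there is a finite unbranched cyclic covering of $M$ on which \eqref{eq:SL}, with the lifted metric and spin structure, has $m$ smooth solutions with different values of $\int e^{2u}$.
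\item[(2)] On a closed oriented surface of any genus at least three, there are a spin structure and a nonempty $C^\infty$-open set of metrics for which \eqref{eq:SL} has a smooth solution.
\end{itemize}
\end{thm}

We do not settle existence for all closed spin surfaces or for all Dirichlet data, and we do not claim that Theorem \ref{thm:entire} lists all bubbles with $\psi\neq0$.

Let us describe the proof of Theorem \ref{thm:entire}. A radial ansatz reduces \eqref{eq:SL} to an autonomous system for $v=u+\log r$, $P=r|\psi|^2$ and a spinor angle $\theta$. There is one shooting parameter, and an orbit gives a bubble if $\cos\theta=0$ at a critical point of $v$. We introduce a second angle $\omega$ which counts the critical points of $v$ and satisfies
\[
|(\theta-\sqrt2\,\omega)'|\le3 .
\]
When $P$ is large, $\omega$ turns quickly, so $\theta$ gains almost exactly $\sqrt2\pi$ between consecutive critical points. It follows that an orbit starting with $P$ large and $\theta,\omega$ small has exactly two more maxima (Lemma \ref{lem:enter}). On the other hand, when a minimum of $v$ escapes to infinity as the parameter varies, the orbit at that minimum is again in this starting position (Lemma \ref{lem:return}). Alternating the two facts gives a nested sequence of parameter intervals, each containing two new bubbles.

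The ansatz and the use of shooting are classical for nonlinear Dirac equations, see \cite{BCDM}. Maalaoui--Martino--Xu \cite{MMX} used the corresponding reduction to find singular solutions of the conformal Dirac--Einstein system on $S^3$. The angle $\omega$ is modelled on the true anomaly in the Kepler problem. For Theorem \ref{thm:genus} we eliminate the spinor by means of a Dirac eigenvalue, as Ammann \cite{Am} did for the spinorial Yamabe problem. We then show that the reduced functional becomes convex as this eigenvalue tends to zero.

\medskip
\noindent\textbf{Notations:} We write $r=|x|$, $s=r^2$ and $t=\log r$. A prime denotes $d/dt$. Clifford multiplication is denoted by a dot; it is skew-adjoint and satisfies $X\cdot X\cdot\psi=-|X|^2\psi$. Maxima and minima are always local.

\medskip
Section 2 contains the analysis of the reduced system. Theorems \ref{thm:entire} and \ref{thm:disc} are proved in Section 3. Theorem \ref{thm:genus} is proved in Section 4, which is independent of Sections 2 and 3.

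\section{Some basic lemmas}

In this section we derive the reduced system, introduce the angle $\omega$, and prove the two limiting statements on which the shooting argument rests.

Fix a constant spinor $\xi$ with $|\xi|=1$. For $\beta>0$ we look for solutions
\begin{equation}\label{eq:ansatz}
u=\log\beta+W(s),\qquad \psi=F(s)\,\xi+H(s)\,x\cdot\xi,\qquad W(0)=0,\quad F(0)=1,
\end{equation}
with real functions $W,F,H$. Then $|\psi|^2=F^2+sH^2$ and $\D\psi=2F_s\,x\cdot\xi-2(sH)_s\,\xi$. Thus \eqref{eq:SL} becomes
\begin{equation}\label{eq:s}
\begin{gathered}
4(sW_s)_s=\beta e^W(F^2+sH^2)-2\beta^2e^{2W},\\
2F_s=-\beta e^WH,\qquad 2(sH)_s=\beta e^WF .
\end{gathered}
\end{equation}
Put
\[
v=u+t,\qquad h=e^v=re^u,\qquad z=\sqrt r\,(F+irH)=\sqrt P\,e^{i\theta/2}.
\]
The last two equations in \eqref{eq:s} say that $z'=\frac12\bar z+ihz$, so $z$ has no zeros. For $r>0$ the system is therefore equivalent to
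\begin{equation}\label{eq:ode}
v''=h(P-2h),\qquad P'=P\cos\theta,\qquad \theta'=2h-\sin\theta .
\end{equation}
In these variables
\begin{equation}\label{eq:back}
\psi=\sqrt{\frac Pr}\Big(\cos\frac\theta2\;\xi+\sin\frac\theta2\;\frac xr\cdot\xi\Big),\quad
\int e^{2u}dx=2\pi\int h^2dt,\quad \int|\psi|^4dx=2\pi\int P^2dt .
\end{equation}
From \eqref{eq:ode} we get $(P\sin\theta)'=2Ph\cos\theta$, and hence the left side of
\begin{equation}\label{eq:int}
v'^2+2h^2-2Ph+P\sin\theta=1
\end{equation}
is constant. By an \emph{orbit} we mean a solution of \eqref{eq:ode} and \eqref{eq:int} with $P>0$. Orbits exist for all $t\in\R$, because $|P'|\le P$ and $v'^2\le1+P+\frac12P^2$. We shall often use that
\begin{equation}\label{eq:up}
\theta'>0\quad\text{whenever}\quad\sin\theta\le0 .
\end{equation}

\begin{lem}\label{lem:family}
For every $\beta>0$ there is a smooth solution of \eqref{eq:SL} on $\R^2$ of the form \eqref{eq:ansatz}. It defines an orbit $(v_\beta,P_\beta,\theta_\beta)$ which depends continuously on $\beta$ and has the following properties.
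\begin{itemize}
\item[(1)] As $t\to-\infty$ we have $h,P=O(e^t)$, $v'\to1$ and $\theta\to0$. Moreover $\theta>0$ on $\R$.
\item[(2)] As $\beta\to0$ we have $(h,v',P,\theta)\to(0,1,e^t,0)$ uniformly on every half-line $(-\infty,T]$.
\item[(3)] For $\beta=1$ the function $v$ has exactly one critical point.
\item[(4)] If $v'(t_0)=\cos\theta(t_0)=0$ for some $t_0$, then $v$ and $P$ are even about $t_0$, and the solution has finite energy.
\end{itemize}
\end{lem}

\begin{proof}
Let $Q$ be the right side of the first equation in \eqref{eq:s}. We write the system as
\[
H(s)=\frac\beta2\int_0^1(e^WF)(\rho s)\,d\rho,\qquad W_s(s)=\frac14\int_0^1Q(\rho s)\,d\rho,\qquad F_s=-\frac\beta2e^WH .
\]
After substituting $H$ and integrating, this is a fixed point equation for $(W,F)$. The map is a contraction on a ball of $C([0,s_0];\R^2)$ around $(0,1)$, with $s_0$ uniform for $\beta\ge0$ in a bounded set. The same formulas show that the fixed point is smooth on $[0,s_0]$ and depends continuously on $\beta\ge0$ in $C^1$.

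Since $H(0)=\beta/2>0$, we get (1), using \eqref{eq:up} for the sign of $\theta$. Letting $t\to-\infty$ gives \eqref{eq:int}, so the solution is global. For $\beta=0$ the solution of \eqref{eq:s} is $(W,F,H)=(0,1,0)$, and continuous dependence gives (2). For $\beta=1$ it is $e^W=F=2H=(1+s/4)^{-1}$, a dilation of \eqref{eq:Killing}. This gives (3).

In (4) we have $2\theta(t_0)\equiv\pi$ modulo $2\pi$. Hence
\[
\big(v(2t_0-t),\ P(2t_0-t),\ 2\theta(t_0)-\theta(2t_0-t)\big)
\]
solves \eqref{eq:ode} with the same data at $t_0$, and so equals $(v,P,\theta)$. The energy is finite by (1) and \eqref{eq:back}.
\end{proof}

Along an orbit, set
\[
\zeta=P-2h+i\sqrt2\,v',\qquad R=|\zeta|.
\]
By \eqref{eq:int}, $R^2=P^2-2P\sin\theta+2$. Therefore
\begin{equation}\label{eq:R}
R\ge1,\qquad P\le\sqrt2R,\qquad |R-P|\le2,
\end{equation}
and we can write $\zeta=Re^{i\omega}$ with a smooth function $\omega$. From \eqref{eq:ode} we obtain $\zeta'=i\sqrt2h\zeta+P\cos\theta$, so that
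\[
\omega'=\sqrt2h-\frac PR\cos\theta\sin\omega .
\]
With $\eta:=\theta-\sqrt2\omega$, this gives
\begin{equation}\label{eq:omega}
\omega'\ge\sqrt2\,(h-|\sin\omega|),\qquad |\eta'+\sin\theta|\le2|\sin\omega|.
\end{equation}
We also have two lower bounds for $h$. The first follows from $2h=P-R\cos\omega$ and the second from \eqref{eq:int}:
\begin{equation}\label{eq:h}
2h\ge P(1-\cos\omega)-2,\qquad 2h\ge\sin\theta-\frac1P .
\end{equation}

\begin{lem}\label{lem:crit}
Every orbit has the following properties.
\begin{itemize}
\item[(1)] The critical points of $v$ are the times at which $\omega\in\pi\Z$, and $\omega'>0$ at these times. Even multiples of $\pi$ correspond to nondegenerate minima, and odd multiples to nondegenerate maxima.
\item[(2)] At a minimum, $P\sin\theta>1$ and $h<\frac12$. At a maximum, $h>\frac1{\sqrt2}$.
\item[(3)] If $J$ is the largest open interval around a maximum which contains no minimum, then $2\pi\int_Jh^2dt>2$.
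\item[(4)] If $v$ has no critical point in $(t_0,\infty)$, then $h$ decreases to $0$ on this interval. In particular, every minimum is followed by a maximum.
\end{itemize}
\end{lem}

\begin{proof}
Part (1) follows from $\sqrt2v'=R\sin\omega$, $v''=hR\cos\omega$ and \eqref{eq:omega}.

At a critical point, \eqref{eq:int} gives
\[
P\sin\theta=1+2h(P-h),\qquad\text{hence}\qquad 2h^2-1\ge P(2h-1).
\]
If $(P-2h)(2h-1)\ge0$, we would get $2h^2-1\ge2h(2h-1)$, which is false for all real $h$. At a minimum $P>2h$, so $h<\frac12$ and $P\sin\theta>1$. At a maximum $P<2h$, so $h>\frac12$, and then $2h^2-1>0$. This proves (2).

For (3), let $t_0$ be the maximum and $h_0=h(t_0)$. On $J$ we have $h\le h_0$ and $v''\ge-2h_0^2$. Thus $h\ge h_0e^{-1/4}>\frac12$ at the points of $\overline J$ with $|t-t_0|\le1/(2h_0)$. By (2), $J$ contains all $t$ with $|t-t_0|\le1/(2h_0)$. Hence $2\pi\int_Jh^2\ge2\pi h_0e^{-1/2}>2$.

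In (4), $h$ is monotone and has a limit $\ell\in[0,\infty]$. Since $\omega$ is bounded on $(t_0,\infty)$, \eqref{eq:omega} gives $\ell\le1$. Suppose that $\ell>0$, so that $v$ has a finite limit. If $P(T_j)\to\infty$ for some $T_j\to\infty$, then $P$ and $v''$ tend to infinity uniformly on $[T_j,T_j+1]$, which is impossible. Thus $P$ is bounded on $(t_0,\infty)$, and so are $v'$, $v''$ and $v'''$. As $v$ converges, it follows that $v'\to0$ and $v''\to0$. Then $\zeta\to0$, contrary to \eqref{eq:R}.
\end{proof}

We call a sequence of orbits \emph{entering} if
\[
P_j(0)\to\infty,\qquad 0<\theta_j(0)\to0,\qquad 0\le\omega_j(0)\to0 .
\]
The next lemma describes the future of such a sequence. Its proof uses the numerical facts
\begin{equation}\label{eq:num}
\sin(2\sqrt2\pi)>\tfrac12,\qquad \tfrac{11}2<4\sqrt2<\tfrac{23}4 .
\end{equation}

\begin{lem}\label{lem:enter}
Consider an entering sequence, and let $\tau_j(\alpha)\in(0,\infty]$ be the first positive time at which $\omega_j=\alpha$.
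\begin{itemize}
\item[(1)] For every $\alpha\in(0,4\pi)$, the time $\tau_j(\alpha)$ is finite for large $j$, and
\[
P_j\to\infty,\qquad\theta_j-\sqrt2\omega_j\to0\qquad\text{uniformly on }[0,\tau_j(\alpha)].
\]
\item[(2)] For large $j$ we have $\omega_j<4\pi$ on $[0,\infty)$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $\alpha$ and a small $\delta>0$ with $\delta<\alpha<4\pi-\delta$. Below, $j$ is large depending on $\delta$, and we drop it where no confusion can arise.

\medskip
\noindent\textbf{Step 1.} The range $0\le\omega\le\delta$.

\medskip
By Lemma \ref{lem:crit}(1) and (4), $\omega$ is positive for $t>0$ and reaches $\pi$. So $\tau_j(\delta)$ is finite. On $[0,\tau_j(\delta)]$ we have $\theta>0$ by \eqref{eq:up}, and thus $\eta\ge-2\delta$. At a point of this interval where $\eta=3\delta$, we have $3\delta\le\theta\le5\delta$, and \eqref{eq:omega} gives
\[
\eta'\le-\sin3\delta+2\delta<0 .
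\]
Since $\eta(0)<3\delta$, we conclude that $|\eta|\le3\delta$ and $0<\theta\le5\delta$ on $[0,\tau_j(\delta)]$. In particular, $P$ increases there.

\medskip
\noindent\textbf{Step 2.} The range $\delta\le\omega\le\alpha$.

\medskip
Let $J=[\tau_j(\delta),\min\{\tau_j(\alpha),\tau_j(\delta)+9\delta\}]$. Since $|P'|\le P$ and $|\eta'|\le3$, we have
\[
P\ge P_j(0)/e,\qquad|\eta|\le30\delta\qquad\text{on }J.
\]
Consider a point of $J$ where $\delta\le\omega\le\alpha$. If $|\omega-2\pi|\ge\delta$, then \eqref{eq:omega} and the first bound in \eqref{eq:h} give $\omega'\ge A_j$, for constants $A_j\to\infty$. If $|\omega-2\pi|\le\delta$, then $|\theta-2\sqrt2\pi|\le32\delta$. In this case \eqref{eq:num} and the second bound in \eqref{eq:h} give $h\ge\frac14$, and so $\omega'\ge\frac14$.

Therefore $\omega$ increases on $J$, and
\[
|J|\le8\delta+4\pi/A_j<9\delta .
\]
Hence $J$ ends at $\tau_j(\alpha)$. As $\delta$ is arbitrarily small, (1) follows.

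\medskip
\noindent\textbf{Step 3.} Proof of (2).

\medskip
Put $Z=P\sin\theta+8\sqrt{Ph}$, and apply (1) with $\alpha=4\pi-\epsilon$ for a small fixed $\epsilon>0$. At the time $t_*=\tau_j(\alpha)$ we have
\[
v'<0,\qquad P\to\infty,\qquad\theta\to\sqrt2(4\pi-\epsilon)\in\big(\tfrac{11}2\pi,\tfrac{23}4\pi\big),\qquad\frac hP\to\frac{1-\cos\epsilon}2\le\frac{\epsilon^2}4 .
\]
Thus $2h<P$ and $Z<-3$ at $t_*$ for large $j$.

Let $[t_*,T)$ be the maximal interval on which $Z<-3$. On it $P\sin\theta<-3$. So it contains no minimum of $v$, and $h$ decreases. Also $\theta$ increases and stays in $(\frac{11}2\pi,6\pi)$, so $P$ increases and $2h<P$ persists. Now \eqref{eq:int} gives
\[
v'^2=1-P\sin\theta+2h(P-h)\ge4+Ph .
\]
Hence $1+v'\le\frac12v'\le-\frac12\sqrt{Ph}$, and
\[
Z'=2Ph\cos\theta+4\sqrt{Ph}\,(\cos\theta+v')\le0 .
\]
It follows that $T=\infty$. Thus $v$ has no critical point after $t_*$, which proves (2).
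\end{proof}

We return to the orbits of Lemma \ref{lem:family}, and normalize $\omega_\beta(-\infty)=\pi/2$. The $k$-th critical point $t_k(\beta)$ of $v_\beta$, if it exists, is the unique time at which $\omega_\beta=k\pi$. It is a maximum for odd $k$ and a minimum for even $k$. Define
\[
U_k=\{\beta>0:\ t_k(\beta)\text{ exists}\},\qquad\Theta_k(\beta)=\theta_\beta(t_k(\beta)).
\]
By Lemma \ref{lem:crit}, the sets $U_k$ are open, $t_k$ and $\Theta_k$ are continuous on $U_k$, and
\begin{equation}\label{eq:U}
U_1=(0,\infty),\qquad U_{2n}=U_{2n+1},\qquad\sin\Theta_{2n}>0\ \text{ on }U_{2n}.
\end{equation}

The last lemma of this section shows that an entering sequence appears whenever a minimum is lost.

\begin{lem}\label{lem:return}
Let $\beta_*\in U_{2n-1}\setminus U_{2n}$, and let $\beta_j\in U_{2n}$ converge to $\beta_*$. Let $\vartheta_j\in(0,\pi)$ be congruent to $\Theta_{2n}(\beta_j)$ modulo $2\pi$. Then
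\[
\vartheta_j\to0,\qquad P_{\beta_j}(t_{2n}(\beta_j))\to\infty .
\]
\end{lem}

\begin{proof}
Write $T_j=t_{2n}(\beta_j)$, and index the orbit of $\beta_j$ by $j$. Since $\omega_{\beta_*}<2n\pi$ everywhere, $T_j\to\infty$. We subtract a multiple of $2\pi$ from $\theta_j$ so that $\theta_j(T_j)=\vartheta_j$. By \eqref{eq:up}, $\theta_j<\pi$ for $t\le T_j$. As $P_j(T_j)\sin\vartheta_j>1$, it suffices to prove that $\vartheta_j\to0$.

Suppose instead that $\vartheta_j>2\epsilon$ along a subsequence, where $0<\epsilon<\pi/6$. By Lemma \ref{lem:crit}(4), there is $T>t_{2n-1}(\beta_*)$ with $2h_{\beta_*}(T)<\sin\epsilon$. For large $j$, the function $h_j$ decreases on $[T,T_j]$, so $2h_j<\sin\epsilon$ there. On this interval we thus have
\[
\theta_j'\le\sin\epsilon-\sin2\epsilon<0\qquad\text{whenever }\ 2\epsilon\le\theta_j\le\pi-2\epsilon .
\]
Follow the orbit backwards from $T_j$. Within a time $C$ depending only on $\epsilon$, the angle $\theta_j$ enters $[\pi-2\epsilon,\pi)$, and it stays there down to the time $T$. Hence $P_j'\le-\frac12P_j$ on $[T,T_j-C]$. Since $P_j(T_j)>1$ and $|P_j'|\le P_j$, we get
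\[
P_j(T)\ge e^{-C}e^{(T_j-C-T)/2}\to\infty .
\]
This contradicts $P_j(T)\to P_{\beta_*}(T)$.
\end{proof}

\section{Proof of Theorems \ref{thm:entire} and \ref{thm:disc}}

Let $n\ge0$. We say that a sequence of parameters $\beta_j$ \emph{enters at stage $n$} if its orbits form an entering sequence after suitable translations in $t$ and after subtracting $2n\pi$ from both $\theta$ and $\omega$. For such a sequence, Lemma \ref{lem:enter} gives
\begin{equation}\label{eq:stage}
\begin{gathered}
\beta_j\in U_{2n+3}\setminus U_{2n+4}\quad\text{for large }j,\\
\Theta_{2n+k}(\beta_j)\to(2n+k\sqrt2)\pi\quad\text{for }k=1,2,3 .
\end{gathered}
\end{equation}

\begin{prop}\label{prop:intervals}
There are numbers $b_0=0,b_1,b_2,\dots$ such that, for each $n\ge1$, the open interval $I_n$ with endpoints $b_{n-1}$ and $b_n$ is nonempty and has the following properties.
\begin{itemize}
\item[(1)] $I_n\subset U_{2n}=U_{2n+1}$, and $2n\pi<\Theta_{2n}<(2n+1)\pi$ on $I_n$.
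\item[(2)] Every sequence in $I_n$ converging to $b_{n-1}$ enters at stage $n-1$.
\item[(3)] Every sequence in $I_n$ converging to $b_n$ enters at stage $n$, and $\Theta_{2n}\to2n\pi$ along it.
\end{itemize}
\end{prop}

\begin{proof}
We use induction on $n$, with the following hypothesis.

\smallskip
$(*)_n$ \emph{There is an open interval $J\subset U_{2n-1}$ with endpoint $b_{n-1}$ such that $J\not\subset U_{2n}$, and every sequence in $J$ converging to $b_{n-1}$ enters at stage $n-1$.}

\smallskip
For $n=1$ take $J=(0,\infty)$. By Lemma \ref{lem:family}(3), $1\notin U_2$. If $\beta_j\to0$, then Lemma \ref{lem:family}(2) shows that at each fixed time $t$,
\[
(P,\theta,\omega)\to\big(e^t,\ 0,\ \arctan(\sqrt2e^{-t})\big).
\]
Translating by times which tend to infinity slowly enough, we obtain an entering sequence. So $(*)_1$ holds.

Assume $(*)_n$. By \eqref{eq:stage}, all points of $J$ near $b_{n-1}$ lie in $U_{2n}$. Let $b_n$ be the point of the relatively closed set $J\setminus U_{2n}$ nearest to $b_{n-1}$. Then $I_n\subset U_{2n}$ and (2) holds. At the endpoint $b_{n-1}$ we have
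\[
\Theta_{2n}\to(2n-2+2\sqrt2)\pi\in\big(2n\pi,(2n+1)\pi\big).
\]
Since $\sin\Theta_{2n}>0$ on $I_n$, (1) follows by continuity. Next, $b_n\in U_{2n-1}\setminus U_{2n}$. So Lemma \ref{lem:return} and (1) give (3), the translation being by $t_{2n}(\beta_j)$.

Finally, by (2) and \eqref{eq:stage}, the points of $I_n$ near $b_{n-1}$ do not lie in $U_{2n+2}$. Thus $(*)_{n+1}$ holds with $J=I_n$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:entire}}]
For $N=1$ take $\beta=1$. Now let $n\ge1$. By Proposition \ref{prop:intervals} and \eqref{eq:stage}, the functions $\Theta_{2n}$ and $\Theta_{2n+1}$ are continuous on $I_n$ and have the following limits:
\[
\begin{array}{c|cc}
&\beta\to b_{n-1}&\beta\to b_n\\ \hline
\Theta_{2n}-2n\pi&(2\sqrt2-2)\pi&0\\
\Theta_{2n+1}-2n\pi&(3\sqrt2-2)\pi&\sqrt2\pi
\end{array}
\]
We have $0<\frac12<2\sqrt2-2$ and $\sqrt2<\frac32<3\sqrt2-2$. Hence there are $\beta^{\rm e},\beta^{\rm o}\in I_n$ with
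\[
\Theta_{2n}(\beta^{\rm e})=\big(2n+\tfrac12\big)\pi,\qquad\Theta_{2n+1}(\beta^{\rm o})=\big(2n+\tfrac32\big)\pi .
\]
By Lemma \ref{lem:family}(4), both parameters give solutions of finite energy. For $\beta^{\rm e}$ the function $v$ is even about its $n$-th minimum, so it has exactly $2n$ maxima. For $\beta^{\rm o}$ it is even about its $(n+1)$-th maximum, so it has exactly $2n+1$ maxima. This proves (1) and (2) for all $N$. Part (3) follows from Lemma \ref{lem:crit}(3) and \eqref{eq:back}.

By the symmetry of $v$, the metric $e^{2u_N}|dx|^2$ extends smoothly to $S^2$. Its curvature is $2-P/h$. This equals $1$ for $N=1$, and for $N\ge2$ it is negative at the minima of $v$. In the latter case the metric is not round, so the identity component of its isometry group is the circle of rotations. The circle $\{|x|=r\}$ has length $2\pi h$. The number of maxima of $h$ is therefore an isometry invariant.
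\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:disc}}]
Fix $n\ge1$ and put $\Lambda=(2n+\frac72)\pi$, so that $\sin\Lambda=-1$. By \eqref{eq:up}, $\theta_\beta$ takes the value $\Lambda$ at most once, and transversally. Denote this time by $T(\beta)$, and let
\[
V=\{\beta\in I_n:\ T(\beta)\text{ exists and }\omega_\beta(T(\beta))<(2n+2)\pi\}.
\]
Then $V$ is open and $T$ is continuous on $V$. Also $T>t_{2n}$ on $V$, by Proposition \ref{prop:intervals}(1).

\medskip
\noindent\textbf{Step 1.} The points of $I_n$ near $b_{n-1}$ lie in $V$, and $h_\beta(T(\beta))\to\infty$ as $\beta\to b_{n-1}$.

\medskip
After we subtract $2(n-1)\pi$ from both angles, the level $\Lambda$ becomes $\frac{11}2\pi=\sqrt2\alpha_0$, where $\alpha_0\in(3\pi,4\pi)$. Apply Lemma \ref{lem:enter}(1) with some $\alpha\in(\alpha_0,4\pi)$. It shows that this level is reached, and that $P\to\infty$ and $\omega\to\alpha_0$ at that time. The first bound in \eqref{eq:h} gives $h\to\infty$.

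\medskip
\noindent\textbf{Step 2.} The function $h_\beta(T(\beta))$ takes all positive values on $V$.

\medskip
Near $b_n$, the points of $I_n$ lie in $U_{2n+2}$ and $\Theta_{2n+2}\to(2n+2\sqrt2)\pi<\Lambda$. So they do not belong to $V$. Let $\beta_*$ be the point of $I_n\setminus V$ nearest to $b_{n-1}$, and let $\beta_j\to\beta_*$ from the side of $b_{n-1}$.

We claim that $T(\beta_j)\to\infty$. Otherwise $T(\beta_*)$ exists and $\omega_{\beta_*}(T(\beta_*))\le(2n+2)\pi$. Equality is impossible, because $\sin\theta>0$ at a minimum. Hence $\beta_*\in V$, a contradiction.

It follows that $\omega_{\beta_*}\le(2n+2)\pi$ everywhere. Thus $\beta_*\notin U_{2n+2}$, and $h_{\beta_*}(t)\to0$ as $t\to\infty$ by Lemma \ref{lem:crit}(4). Since $h_{\beta_j}$ decreases on $[t_{2n+1}(\beta_j),T(\beta_j)]$, we get $h_{\beta_j}(T(\beta_j))\to0$. Step 1 and the intermediate value theorem, applied between $b_{n-1}$ and $\beta_*$, complete this step.

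\medskip
\noindent\textbf{Step 3.} The boundary conditions.

\medskip
Choose $\beta\in V$ with $v_\beta(T)=u_0$, where $T=T(\beta)$. With $(u,\psi)$ as in \eqref{eq:ansatz}, set
\[
u_n(x)=u(e^Tx)+T,\qquad\psi_n(x)=e^{T/2}\psi(e^Tx).
\]
This pair solves \eqref{eq:SL}, and $u_n=u_0$ on $\partial B$. Since $T>t_{2n}$, Lemma \ref{lem:crit}(3) gives $\int_Be^{2u_n}\ge2n$.

On $\partial B$ the endomorphism $ix\cdot\tau\cdot{}$ is constant and has the eigenvalues $\pm1$. We choose $\xi$ with $ix\cdot\tau\cdot\xi=\xi$. Then $i\tau\cdot\xi=-x\cdot\xi$ and $i\tau\cdot x\cdot\xi=-\xi$, so $\mathbf B(\xi-x\cdot\xi)=0$. By \eqref{eq:back} and $\theta(T)=\Lambda$, the spinor $\psi_n$ is a multiple of $\xi-x\cdot\xi$ on $\partial B$. Hence $\mathbf B\psi_n=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:genus}}

In this section $M$ is a closed connected spin surface of genus $\gamma\ge2$, and $\sigma=4\pi(\gamma-1)=-\int_MK_g$. If $L$ is a Hermitian line bundle with a flat unitary connection, then \eqref{eq:SL} also makes sense for sections of $\Sigma M\otimes L$. All dimensions and multiplicities are complex.

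\begin{prop}\label{prop:small}
Let $g_j\to g_0$ be metrics and let $L_j\to L_0$ be flat unitary connections on a fixed line bundle, with convergence in $C^\infty$. Let $\D_j$ be the corresponding twisted Dirac operators. Assume that $\ker\D_j=0$ for $j\ge1$, and that one of the following holds:
\begin{itemize}
\item[(a)] $\dim\ker\D_0=2$;
\item[(b)] $\dim\ker\D_0=4$, and all $L_j$ are the trivial connection.
\end{itemize}
Then, along a subsequence, \eqref{eq:SL} has smooth solutions $(u_j,\psi_j)$ for the data $(g_j,L_j)$, with $\int_Me^{2u_j}\to0$.
\end{prop}

\begin{proof}
By conformal invariance we may assume that all $g_j$ have the same area form. We identify the spinor bundles as in \cite{BG}. The operators $\D_j$ are then self-adjoint on the same space $L^2$, and $\D_j\to\D_0$ as operators from $W^{1,2}$ to $L^2$. They anticommute with the grading of $\Sigma M=\Sigma^+M\oplus\Sigma^-M$, so their spectra are symmetric. In case (b) they also commute with the quaternionic structure of $\Sigma M$, so all multiplicities are even. Multiplication by a real function commutes with both structures. Write $\dim\ker\D_0=2d$.

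\medskip
\noindent\textbf{Step 1.} The limit of the inverse operators.

\medskip
Exactly $2d$ eigenvalues of $\D_j$ tend to zero, and the others stay away from zero. By the symmetries, the small eigenvalues are $\pm\mu_j$ with $\mu_j>0$, each of multiplicity $d$. Along a subsequence, orthonormal bases of their eigenspaces converge in $W^{1,2}$ to an orthonormal basis $\phi_1,\dots,\phi_{2d}$ of $\ker\D_0$. Hence
\[
G_j:=-\mu_j\D_j^{-1}\to G\qquad\text{in }\mathcal L(L^2,W^{1,2}),
\]
where $G$ vanishes on $(\ker\D_0)^\perp$ and is a self-adjoint involution of $\ker\D_0$ with the same symmetries.

By the Moser--Trudinger inequality, $w\mapsto e^w$ is a smooth map from $W^{1,2}(M)$ to $L^4(M)$. So $G_je^w$ and $Ge^w$ are compact operators on $L^4$ spinors which depend smoothly on $w$. They are symmetric for the product $\int e^w\langle\cdot,\cdot\rangle$, and thus their nonzero eigenvalues are real and semisimple.

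The range of $Ge^w$ is $\ker\D_0$. On this space $Ge^w$ is the product of $G$ with the positive operator given by the Gram matrix of the $\phi_k$ for the weight $e^w$. By the symmetries, its nonzero eigenvalues are $\pm\kappa(w)$ with $\kappa(w)>0$, each of multiplicity $d$. Taking determinants, we find
\begin{equation}\label{eq:det}
\kappa(w)^{2d}=\det\Big(\int_Me^w\langle\phi_k,\phi_l\rangle\Big)_{k,l}
=\frac1{(2d)!}\int_{M^{2d}}e^{w(x_1)+\dots+w(x_{2d})}|\Phi|^2 .
\end{equation}
Here $\Phi=\sum_p\operatorname{sgn}(p)\,\phi_{p(1)}(x_1)\otimes\dots\otimes\phi_{p(2d)}(x_{2d})$, the sum being over all permutations.

\medskip
\noindent\textbf{Step 2.} The limit functional.

\medskip
By \eqref{eq:det} and H\"older's inequality, the smooth function $\log\kappa$ is convex. Also $\kappa(w+c)=e^c\kappa(w)$ for constants $c$. Therefore
\[
\mathcal I(w)=\int_M\Big(\frac12|\nabla w|_{g_0}^2+K_{g_0}w\Big)+\sigma\log\kappa(w)
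\]
is invariant under addition of constants, and $\mathcal I''(w)[f,f]\ge\int|\nabla f|_{g_0}^2$. On the functions of mean zero, $\mathcal I$ thus has a unique minimizer $w_0$, and its Hessian at $w_0$ is invertible.

\medskip
\noindent\textbf{Step 3.} Perturbation of $w_0$.

\medskip
For $w$ near $w_0$ and $j$ large, the part of the spectrum of $G_je^w$ near $\kappa(w_0)$ has total multiplicity $d$. Either $d=1$, or $d=2$ and multiplicities are even. So this part is a single eigenvalue $\kappa_j(w)>0$. It equals $\frac1d\operatorname{tr}(G_je^w\Pi)$, where $\Pi$ is the Riesz projection, and this expression is a smooth function of the operator. Hence $\kappa_j\to\kappa$ in $C^2$ on a neighbourhood of $w_0$.

Put $\lambda_j(w)=\mu_j/\kappa_j(w)$ and
\[
\mathcal I_j(w)=\int_M\Big(\frac12|\nabla w|_{g_j}^2+K_{g_j}w\Big)+\sigma\log\kappa_j(w)-\lambda_j(w)^2\int_Me^{2w}.
\]
This functional is also invariant under addition of constants. Since $\mu_j\to0$, we have $\mathcal I_j\to\mathcal I$ in $C^2$ near $w_0$. By the inverse function theorem, $\mathcal I_j$ has a critical point $w_j\to w_0$.

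Write $w=w_j$ and $\lambda=\lambda_j(w_j)$. Let $\phi$ be an eigenvector for $\kappa_j(w)$ with $\int e^w|\phi|^2=1$. Then $-\D_j\phi=\lambda e^w\phi$. Differentiating this equation in $w$ and pairing with $\phi$ gives
\[
d\log\kappa_j(w)[f]=-d\log\lambda_j(w)[f]=\int_Mfe^w|\phi|^2 .
\]
The equation $\mathcal I_j'(w)=0$ therefore reads
\[
-\Delta_{g_j}w+K_{g_j}=2\lambda^2e^{2w}-\Big(\sigma+2\lambda^2\int_Me^{2w}\Big)e^w|\phi|^2 .
\]
Consequently
\[
u_j=w+\log\lambda,\qquad\psi_j=\lambda^{-1/2}\Big(\sigma+2\lambda^2\int_Me^{2w}\Big)^{1/2}\phi
\]
is a weak solution of \eqref{eq:SL}. Both $e^{u_j}$ and $\psi_j$ lie in every $L^p$ with $p<\infty$, so the solution is smooth by elliptic regularity. Finally, $\int e^{2u_j}=\lambda^2\int e^{2w_j}\to0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:genus}}]
The spin structure determines a holomorphic square root $S$ of the canonical bundle. The kernel of the Dirac operator twisted by a flat bundle $L$ has dimension $2h^0(S\otimes L)$, because this operator is a multiple of $\bar\partial+\bar\partial^*$ on $S\otimes L$ and has index zero; see \cite{Hi}.

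(1) The flat unitary line bundles form the torus $\operatorname{Pic}^0(M)$. Those with $h^0(S\otimes L)>0$ form a translate of the theta divisor, which is closed and nowhere dense. It contains a point $L_0$ with $h^0(S\otimes L_0)=1$, since a general effective divisor of degree $\gamma-1$ has $h^0=1$; see \cite[Chapter 2]{GH}.

Every nonempty open subset of the torus contains points of each sufficiently large prime order. So there are $L_j\to L_0$ outside this divisor whose orders are distinct primes. By case (a) of Proposition \ref{prop:small}, with the metric fixed, we can select $m$ of them which carry solutions with different values of $\int e^{2u}$. These $m$ bundles generate a finite cyclic group. The common kernel of their holonomies defines a finite cyclic covering of $M$, on which they are all trivial as flat bundles. The lifted solutions solve the untwisted equation.

(2) Let $(M,g_0)$ be hyperelliptic of genus $\gamma\ge3$, and let $q_0,\dots,q_{\gamma-3}$ be distinct Weierstrass points. The divisor $2q_0+q_1+\dots+q_{\gamma-3}$ defines a spin structure with $h^0(S)=2$; see \cite{BS}. This spin structure is even. For an even spin structure on a closed connected surface, the metrics without harmonic spinors form an open and dense set in the $C^\infty$ topology \cite{ADH}.

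Every such metric in a sufficiently small neighbourhood of $g_0$ admits a solution. Otherwise a sequence of exceptions converging to $g_0$ would contradict case (b) of Proposition \ref{prop:small}. These metrics form the required open set.
\end{proof}

\end{document}
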